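# A short proof of the characterization of conformally CMC surfaces by Bryant's quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** An umbilic-free surface in $S^3$ is Möbius equivalent to a constant mean curvature (CMC) surface in a space form if and only if it is isothermic and its Bryant quartic is holomorphic. The sign of an explicit discriminant then determines the space form. We derive all of this from one identity for the normal to the osculating hyperplane of the conformal Gauss map. The only equations of surface theory used are the classical Weingarten and Codazzi equations, once each.

## 1. The theorem

Let $\Sigma$ be a connected Riemann surface and $X:\Sigma\to S^3\subset\mathbb R^4$ a smooth conformal immersion, with unit normal $N$ and mean curvature $h$. In a holomorphic coordinate $z=x+iy$, write the induced metric as $e^{2\Lambda}|dz|^2$ and put $\omega=2\langle X_{zz},N\rangle$. The zeros of $\omega$ are the umbilics. The Weingarten and Codazzi equations are

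$$
N_z=-hX_z-\omega e^{-2\Lambda}X_{\bar z},\qquad h_z=e^{-2\Lambda}\omega_{\bar z}. \tag{1}
$$

Give $\mathbb R^{4,1}$ the product $\langle a,b\rangle=a_1b_1+\dots+a_4b_4-a_5b_5$, extended complex bilinearly. Put

$$
\nu=(X,1),\qquad Y=h\nu+(N,0).
$$

The map $Y$ is the *conformal Gauss map*. With the normalizations of Marque [M], define Bryant's quartic [Br], the Willmore operator and a discriminant by

$$
Q=\langle Y_{zz},Y_{zz}\rangle,\qquad
W=h_{z\bar z}+\tfrac12|\omega|^2e^{-2\Lambda}h,\qquad
D=W^2-\bar\omega^2e^{-4\Lambda}Q .
$$

The expressions $\omega\,dz^2$, $Q\,dz^4$, $W|dz|^2$ and $D|dz|^4$ do not depend on the coordinate. For $Q$ this uses $\langle Y_z,Y_z\rangle=0$, which follows from (3) and (4) below.

A holomorphic coordinate is *isothermic* if $\omega$ is real in it. The immersion is *isothermic* if such coordinates exist around every point.

Regard $\mathbb R^3$ and the Poincaré ball $\mathbb H^3$ as subsets of $S^3$ by stereographic projection. We call $X$ *conformally CMC* (respectively *conformally minimal*) in $M\in\{S^3,\mathbb R^3,\mathbb H^3\}$ if some Möbius transformation of $S^3$ takes $X$ to a CMC (respectively minimal) immersion into $M$.

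**Theorem.** *Suppose $X$ has no umbilics. The following are equivalent.*

* **(a)** *$X$ is conformally CMC in one of $\mathbb R^3$, $S^3$, $\mathbb H^3$.*
* **(b)** *$X$ is isothermic and $Q$ is holomorphic.*

*When these hold, $D$ is real, and $X$ is conformally CMC*

$$
\text{in }\mathbb R^3\iff D=0,\qquad
\text{in }S^3\iff D<0,\qquad
\text{in }\mathbb H^3\iff D>0 .
$$

*It is conformally minimal in that space if and only if, in addition, $W\equiv0$.*

For $\Sigma$ a disc, this is the main theorem of [M] (Theorem 1.5, restated as Theorem 5.1). The phrase "conformal diffeomorphism of $\mathbb H^3$" in [M] has to be read as a Möbius transformation of the ambient sphere; see Remark 2.

## 2. Previous work and what is new

Thomsen proved that isothermic Willmore surfaces are minimal in a space form. Richter extended this to isothermic constrained Willmore tori; see [BPP, §3.4] for both results. Voss found that surfaces with holomorphic $Q$ are locally Willmore or CMC, away from umbilics and isolated points; a proof is in [Bo]. The equivalence of (a) and (b), written as a scalar equation in isothermic coordinates, is due to Musso and Nicolodi [MN]. I rely on [BS, Proposition 3.5] for their statement.

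The proofs I compare with are the following.

* **Burstall–Pedit–Pinkall [BPP, §§3.2–3.4] with Bohle [Bo, Appendix].** This is the shortest earlier route I know. It introduces a normalized lift, a second null vector, the conformal Hopf differential $\kappa$ and the Schwarzian $c$. It derives four frame equations and then the conformal Gauss and Codazzi equations. Next it expresses $Q$ through $\kappa$ and differentiates, which converts holomorphicity into $\kappa_{\bar z\bar z}+\frac12\bar c\kappa=\lambda\kappa$ with $\lambda$ constant. Finally it checks that a certain vector is constant.
* **Burstall–Santos [BS].** They construct a formal conserved quantity for the pencil of flat connections of an isothermic surface, and prove a criterion for it to truncate.
* **Marque [M].** He computes the second envelope of $Y$ and the curvatures of the resulting frame. He then solves a system of five equations for the coefficients of a constant vector.
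* **Burstall–Musso–Pember [BMP].** They extend Voss's theorem to all codimensions and signatures, using the Gauss–Codazzi–Ricci equations of a splitting of the flat connection.

**What is new is the proof.** On every umbilic-free isothermic surface, the first and second derivatives of $Y$ span a hyperplane. Its suitably scaled normal $v$ satisfies

$$
dv=Y\,dH-2\mu\,dQ,\qquad \langle v,v\rangle=H^2-4Q,
$$

where $\mu=\nu/\omega$ and $H$ is a multiple of $W$. The first formula gives both implications, and the second identifies the space form.

The simplification is that $dv$ is determined by orthogonality alone. We need no frame equations, Schwarzian, second envelope, Gauss equation (classical or conformal), or formula for $Q$ in terms of the Hopf differential.

Several ingredients are known. The light-cone description of space forms goes back to Darboux, and $\mu$ is the classical Moutard lift of an isothermic surface (see [HJ]). On a CMC surface, $v$ is the constant vector of [BPP] and [BS], up to scale, and its length is computed there. Using $d^2=0$ to show that a coefficient is constant is a standard device, found for instance in [BMP, §3.3].

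## 3. Space forms

The following lemma is standard; compare [BPP, §3.1] and [M, Theorem 1.3]. We include a proof.

**Lemma 1.** *$X$ is conformally CMC in $S^3$, $\mathbb R^3$ or $\mathbb H^3$ if and only if there is a vector $w\in\mathbb R^{4,1}$, with $\langle w,w\rangle$ respectively negative, zero or positive, such that*

$$
\langle\nu,w\rangle>0\quad\text{and}\quad\langle Y,w\rangle\text{ is constant on }\Sigma. \tag{2}
$$

*The conformally minimal case corresponds to $\langle Y,w\rangle=0$.*

*Proof.* Let $g$ be the round metric. For $p\in S^3$ put $u_w(p)=\langle(p,1),w\rangle$. Let $M_w$ be the set $\{u_w>0\}$ with the metric $u_w^{-2}g$. If $X$ lies in $M_w$, the usual formula for a conformal change of metric gives its mean curvature there as

$$
h\,u_w(X)+du_w(N)=\langle Y,w\rangle .
$$

So (2) says exactly that $X$ is a CMC immersion into $M_w$.

For the three vectors $w=-e_5,\ -e_4-e_5,\ -e_4$ we have $u_w=1,\ 1-p_4,\ -p_4$. In the stereographic coordinate $\xi=(p_1,p_2,p_3)/(1-p_4)$, the corresponding metrics are

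$$
\frac{4|d\xi|^2}{(1+|\xi|^2)^2},\qquad |d\xi|^2,\qquad \frac{4|d\xi|^2}{(1-|\xi|^2)^2}\quad(|\xi|<1).
$$

These three spaces $M_w$ are therefore $S^3$, $\mathbb R^3$ and $\mathbb H^3$.

The Möbius transformations $\varphi$ of $S^3$ are given by $L(p,1)=\lambda(p)(\varphi(p),1)$, where $L$ is a Lorentz transformation preserving time orientation and $\lambda>0$. This relation gives $g=\lambda^2\varphi^*g$ and $u_w=\lambda\,(u_{Lw}\circ\varphi)$. Hence $\varphi$ is an isometry from $M_w$ onto $M_{Lw}$.

Finally, if $M_w\ne\emptyset$, then $w$ is nonzero and either spacelike or past-directed. So some $L$ takes $w$ to a positive multiple of the one of our three vectors that has the same causal type. ∎

## 4. The identity

From now on $\omega$ has no zeros. In any holomorphic coordinate put

$$
\mu=\nu/\omega,\qquad \rho=\omega^2e^{-2\Lambda}.
$$

Since $\nu$ is null and $X$ is conformal,

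$$
\begin{gathered}
\langle Y,Y\rangle=1,\qquad \langle Y,\mu\rangle=\langle\mu,\mu\rangle=0,\\
\langle\mu_z,\mu_z\rangle=\langle\mu_{\bar z},\mu_{\bar z}\rangle=0,\qquad
\langle\mu_z,\mu_{\bar z}\rangle=\frac1{2\rho}.
\end{gathered}\tag{3}
$$

By (1), $Y_z=h_z\nu-\omega e^{-2\Lambda}\nu_{\bar z}=e^{-2\Lambda}(\omega_{\bar z}\nu-\omega\nu_{\bar z})$. That is,

$$
Y_z=-\rho\,\mu_{\bar z}. \tag{4}
$$

At each point, let

$$
\mathcal O=\operatorname{span}(Y_x,Y_y,Y_{xx},Y_{xy},Y_{yy})\subset\mathbb R^{4,1}
$$

be the osculating space of $Y$. It does not depend on the coordinate.

**Lemma 2.** *In an isothermic coordinate, $Q$ is real, $\mathcal O$ is a hyperplane, and there is a unique $v\perp\mathcal O$ with $\langle v,\mu\rangle=1$. With $H=2\omega W/\rho$, it satisfies*

$$
\langle v,Y\rangle=H,\qquad \langle v,v\rangle=H^2-4Q=(2\omega/\rho)^2D, \tag{5}
$$

$$
dv=Y\,dH-2\mu\,dQ. \tag{6}
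$$

*Proof.* Here $\mu$ is real and $\rho>0$. By (3) and (4), $Y$ and $\mu$ are conformal immersions into $\mathbb R^{4,1}$ with the same spacelike tangent plane $T$. Both $Y$ and $\mu$ are orthogonal to $T$, because they have constant length. Counting dimensions,

$$
(T\oplus\mathbb R\mu)^\perp=\operatorname{span}(Y,\mu). \tag{7}
$$

Differentiating $\langle Y_z,Y_z\rangle=\langle\mu_z,\mu_z\rangle=0$ shows that the real vectors $Y_{z\bar z}$ and $B:=-2\rho\,\mu_{z\bar z}$ are also orthogonal to $T$. The product rule, (3) and (4) give

$$
\begin{aligned}
\langle Y_{z\bar z},\mu\rangle&=-\langle Y_z,\mu_{\bar z}\rangle=0,
&\qquad\langle Y_{z\bar z},Y\rangle&=-\langle Y_z,Y_{\bar z}\rangle=-\rho/2,\\
\langle B,\mu\rangle&=2\rho\langle\mu_z,\mu_{\bar z}\rangle=1,
&\langle B,Y\rangle&=2\rho\langle Y_z,\mu_{\bar z}\rangle=0 .
\end{aligned}
$$

By the first row and (7), $Y_{z\bar z}+\frac\rho2Y$ is a multiple of $\nu$. Its last coordinate is $h_{z\bar z}+\frac\rho2h=W$, so it equals $W\nu=\frac\rho2H\mu$. This and the $z$-derivative of (4) give

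$$
Y_{z\bar z}=\tfrac\rho2(H\mu-Y),\qquad Y_{zz}=\tfrac12B-\rho_z\mu_{\bar z}.
$$

Hence $4Q=\langle B,B\rangle$ is real, and

$$
\mathcal O=T\oplus\mathbb R(H\mu-Y)\oplus\mathbb RB .
$$

The sum is direct because $H\mu-Y$ is a unit vector orthogonal to $T$, and only the last summand fails to be orthogonal to $\mu$. So $\mathcal O$ is a hyperplane.

Put

$$
v=B-4Q\mu+HY .
$$

Then $v\perp T$, $\langle v,\mu\rangle=1$, $\langle v,Y\rangle=H$ and $\langle v,B\rangle=0$. Thus $v$ is the required normal to $\mathcal O$, and $\langle v,v\rangle=H^2-4Q$. Since $\bar\omega^2e^{-4\Lambda}=\rho^2/\omega^2$, this proves (5).

The vector $v$ is orthogonal to $Y_x$, $Y_y$ and their derivatives, so $dv\perp T$. Also $\langle v,\mu\rangle=1$ and $v\perp d\mu$, so $dv\perp\mu$. By (7),

$$
dv=Y\alpha+\mu\beta
$$

for some one-forms $\alpha,\beta$. Pairing with $Y$ gives $\alpha=d\langle v,Y\rangle=dH$. Pairing with $v$ gives

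$$
H\,dH+\beta=\tfrac12\,d\langle v,v\rangle=H\,dH-2\,dQ .
$$

So $\beta=-2\,dQ$, which proves (6). ∎

## 5. Proof of the theorem

**(b) ⇒ (a).** On a connected isothermic chart, $Q$ is real and holomorphic, hence constant. By (6), $dv=Y\,dH$. The equality $v_{xy}=v_{yx}$ then reads

$$
H_xY_y=H_yY_x .
$$

Since $Y_x$ and $Y_y$ are independent, $dH=0$, and so $v$ is constant on the chart.

The line $\mathcal O^\perp$ is therefore locally constant, hence constant on $\Sigma$. Let $w$ span it. Then $\langle dY,w\rangle=0$. The function $\langle\nu,w\rangle$ has no zeros, because $\langle\nu,v\rangle=\omega\neq0$ in each chart. After possibly changing the sign of $w$, condition (2) holds, and Lemma 1 gives (a).

**(a) ⇒ (b).** Let $w$ be any vector satisfying (2), and put $u=\langle\nu,w\rangle>0$. Pairing (4) with $w$ gives $(u/\omega)_{\bar z}=0$. So $\omega/u$ is holomorphic without zeros, and near each point there is a holomorphic coordinate $\zeta$ with

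$$
\omega\,dz^2=u\,d\zeta^2 .
$$

In this coordinate $\omega=u$ is real, so $X$ is isothermic. Moreover $\langle w,\mu\rangle=1$ and $w\perp\mathcal O$, so $v=w$ by the uniqueness in Lemma 2. Thus $dv=0$. Since $Y$ and $\mu$ are independent, (6) gives $dQ=0$. In particular, $Q$ is holomorphic.

**The space form.** For every $w$ satisfying (2), we have just found a coordinate around each point in which $v=w$. There (5) reads

$$
D=\Big(\frac{\rho}{2\omega}\Big)^2\langle w,w\rangle,\qquad
W=\frac{\rho}{2\omega}\,\langle Y,w\rangle,
$$

with $\rho/2\omega$ real and nonzero. So $D$ is real and has the sign of $\langle w,w\rangle$ everywhere. Also $W\equiv0$ exactly when $\langle Y,w\rangle=0$. Under (a) at least one such $w$ exists, so Lemma 1 gives all the remaining assertions. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

**Corollary 1** (Thomsen). *An umbilic-free isothermic immersion with $W\equiv0$ is conformally minimal in a space form.*

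*Proof.* Here $H=0$, so (6) reads $dv=-2\mu\,dQ$. Equality of mixed derivatives gives $Q_x\mu_y=Q_y\mu_x$. Hence $dQ=0$, and the theorem applies. ∎

Marque also proves a variant [M, Theorem 5.2] in which "isothermic" is replaced by "$\bar\omega^2Q$ is real". His proof separates several cases and invokes Theorem C of [Br]. The variant follows at once from the next statement, which does not require $Q$ to be holomorphic.

**Proposition 2.** *An umbilic-free conformal immersion is isothermic if and only if $\bar\omega^2Q$ is real.*

*Proof.* In any coordinate, (3) and (4) give $Q=\rho^2\langle\mu_{z\bar z},\mu_{z\bar z}\rangle$. Write locally $\omega=e^f$. Then

$$
\omega\mu_{z\bar z}=\nu_{z\bar z}-f_z\nu_{\bar z}-f_{\bar z}\nu_z+(f_zf_{\bar z}-f_{z\bar z})\nu .
$$

The only nonzero products among the four vectors on the right are

$$
\langle\nu_z,\nu_{\bar z}\rangle=-\langle\nu_{z\bar z},\nu\rangle=\tfrac12e^{2\Lambda},\qquad
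\langle\nu_{z\bar z},\nu_{z\bar z}\rangle=|X_{z\bar z}|^2 .
$$

Therefore

$$
\bar\omega^2Q=|\omega|^4e^{-4\Lambda}\big(|X_{z\bar z}|^2+e^{2\Lambda}f_{z\bar z}\big).
$$

This is real exactly when $\operatorname{Im}f$ is harmonic. Equivalently, $\omega$ is locally a real function times a holomorphic function without zeros. That says that locally $\omega\,dz^2$ is a real multiple of $d\zeta^2$ for some holomorphic coordinate $\zeta$. ∎

**Remark 1 (points at infinity).** One could weaken (2) by asking only that $w\ne0$ and that $\langle Y,w\rangle$ be constant. This would allow the surface to meet the ideal boundary $\{u_w=0\}$. Without umbilics it makes no difference.

Indeed, $Y_z$, $Y_{\bar z}$, $\nu$ are independent and orthogonal to both $Y$ and $\nu$. By (3) and (4),

$$
\langle Y_{z\bar z},\nu\rangle=0,\qquad
\langle Y_{z\bar z},Y\rangle=-|\rho|/2\neq0,\qquad
\langle Y_{zz},\nu\rangle=\omega/2\ne0 .
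$$

So $Y_z,Y_{\bar z},\nu,Y_{z\bar z},Y_{zz}$ form a basis of $\mathbb C^5$. A zero of $\langle\nu,w\rangle$ would then force $w=0$.

**Remark 2 (the hyperbolic case).** Every $w$ satisfying (2) spans $\mathcal O^\perp$, so it is unique up to a positive factor. Take an umbilic-free CMC disc in the Poincaré ball and shrink it by $\xi\mapsto\xi/2$. The new disc satisfies (b) and $D>0$, and its space $M_w$ is the ball of radius $1/2$. By uniqueness, it is not CMC for the hyperbolic metric of the unit ball. No conformal self-diffeomorphism of $\mathbb H^3$ can make it CMC, since these are isometries. This is why the definition in §1 must allow all Möbius transformations of $S^3$.
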